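\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}

\newcommand{\neu}[2]{\par\vspace{1.5ex}\noindent{\bf #1 #2}}
\newcommand{\step}[1]{\par\vspace{0.5em}\noindent{\em #1}\\}
\newcommand{\proof}{\par\vspace{0.5em}\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\CC}{\mathbb C}
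\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\hfr}{\mathfrak h}
\newcommand{\kfr}{\mathfrak k}

\title{The generalized Albanese line bundles are semiample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hein attached to the $\U(r)$-representations of the fundamental group of a
smooth projective variety $X$ a nef line bundle $\Lcal_r$. We show that
$\Lcal_r$ is semiample, in every dimension and for every $r$. Its sections
therefore define a regular generalized Albanese morphism, with no exceptional
curves, onto a polarized variety. More generally, the determinant line bundle
of any family of numerically flat bundles on a normal projective variety,
parametrized by a complete curve, is numerically semiample.
\end{abstract}

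\section{Introduction}

A Shafarevich morphism of a smooth complex projective variety $X$ contracts
those curves whose fundamental group has finite image in $\pi_1(X)$, or in a
given quotient of it. Koll\'ar \cite{Kol} and Campana \cite{Cam} constructed
it as a rational map. For linear representations one has regular morphisms, by
work of Katzarkov \cite{Kat}, Eyssidieux \cite{Eys}, and Eyssidieux, Katzarkov,
Pantev and Ramachandran \cite{EKPR}. Singular and open varieties are treated in
\cite{DYK} and \cite{BBT}.

The abelian model of these maps is the Albanese morphism, which is given by an
explicit linear system of theta functions. Hein \cite{Hei} proposed an analogue
in rank $r$. From the moduli space of unitary flat bundles he built a
determinant line bundle $\Lcal_r$ on $X$. He showed that it is nef, and that
it has degree zero on a smooth curve $Y$ precisely when
$$\Hom(\pi_1(X),\U(r))\to\Hom(\pi_1(Y),\U(r))$$
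has finite image up to conjugation. Whether a power of $\Lcal_r$ is base point
free was left open (see \cite[5.1]{Hei}). Instead, he obtained a rational map
$\alb_r$ by nef reduction. For surfaces he obtained a morphism which contracts
the right curves apart from finitely many exceptions
\cite[Theorem 6.2]{Hei}.

We prove that {\em $\Lcal_r$ is always semiample} (Theorem 6.1). Thus
$$\alb_r:X\to\Alb_r(X)=\Proj\bigoplus_{m\geq0}H^0(X,\Lcal_r^m)$$
is a morphism in all dimensions, and there are no exceptions. This comes from a
statement about arbitrary families, which need not be in general position in
the moduli space (Theorem 6.2): {\em if $X$ is normal and projective, $C$ is a
smooth projective curve, and $\Ecal$ is a vector bundle on $C\times X$ which is
numerically flat on every $\{c\}\times X$, then the inverse determinant of
cohomology $\lambda(\Ecal)$ on $X$ is numerically semiample.}

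The mere existence of a fibration contracting the right curves can be deduced
from the reduction theorem of Katzarkov and Eyssidieux. We do this in Lemma 6.3
and claim no novelty for it. It does not make the line bundle semiample, for
two reasons. A line bundle can be positive on all curves without being big, as
in Mumford's example. And it can be numerically trivial on a fiber without
being torsion there. Our work consists in excluding both. The corresponding
obstructions for Hodge bundles are studied in \cite{BFMT}. The proof gives no
effective bound for the base point free power.

Section 2 collects the results we quote. In section 3 we embed
$\lambda(\Ecal)^{-1}$ into many unitary flat bundles. Section 4 compares these
embeddings to obtain bigness, by an argument of Ax--Schanuel type modelled on
\cite{BCFN}. In section 5 we study $\lambda(\Ecal)$ on curves of degree zero.
A residue computation on $C$ reduces the torsion property to Simpson's theorem
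on rank one local systems. The main theorems are proved in section 6. The
examples in the last section show that in Theorem 6.2 one can neither omit the
word ``numerically'' nor allow a single member that is not numerically flat.

\vspace{0.5em}\noindent{\bf Notations.}
The ground field is $\CC$. Varieties are irreducible. Curves are projective and,
unless stated otherwise, irreducible. Except in Theorem 6.2, $X$ is a smooth
projective variety of dimension $n$. A {\em fibration} is a surjective morphism
with connected fibers onto a normal projective variety. We write $\equiv$ for
numerical equivalence. A line bundle is {\em (numerically) semiample} if a
positive power of it is (numerically equivalent to) a globally generated one.

\section{Flat bundles and local systems}

\neu{2.1}{Numerically flat bundles.}
A vector bundle on a projective variety is {\em numerically flat} if its pull
back to every smooth curve is semistable of degree zero. On $X$ this is
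equivalent to being slope semistable with vanishing rational Chern classes, and
also to being an iterated extension of unitary flat bundles (see \cite{UY},
\cite[Theorem 2]{Sim1}, \cite[Theorem 1.18]{DPS}). The polystable numerically
flat bundles are the unitary flat ones. Such a bundle determines its unitary
representation up to conjugation.

\neu{2.2}{Theorem.} (Simpson \cite[\S3]{Sim1}, see also \cite{Deng})
{\em Each numerically flat bundle on a smooth projective variety has a
canonical flat holomorphic connection. For a unitary flat bundle it is the
unitary connection. These connections commute with pull back, and every
$\Ocal$-linear map between numerically flat bundles is horizontal.}

\vspace{0.5em}
In a suitable smooth splitting, the canonical connection is the unitary
connection of the graded bundle plus a strictly triangular antiholomorphic
$1$-form.

\neu{2.3}{Theorem.} (Simpson \cite[\S3]{Sim2})
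{\em Consider a line bundle with flat connection on an abelian variety, all
defined over $\Qbar$. If its monodromy character takes algebraic values, then
this character has finite order.}

\neu{2.4}{Theorem.} (Katzarkov \cite{Kat}, Eyssidieux \cite{Eys}; see
\cite{DY} for this formulation)
{\em Let $K$ be a finite extension of $\QQ_\ell$, and let
$\tau:\pi_1(X)\to\GL_r(K)$ be a representation. There is a fibration $s_\tau$
of $X$ such that for a connected closed subset $T\subset X$ the following are
equivalent: $s_\tau(T)$ is a point; $\tau$ is bounded on $\pi_1(T)$; $\tau$ is
bounded on the fundamental group of the normalization of each irreducible
component of $T$.}

\vspace{0.5em}
A surjection of normal projective varieties has an image of finite index on
fundamental groups. So for any morphism $Y\to X$ from a connected reduced
projective scheme, $s_\tau$ contracts $Y$ if and only if $\tau(\pi_1(Y))$ is
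bounded. We also recall that a finitely generated subgroup of $\GL_r(K)$ is
bounded if and only if the characteristic polynomials of its elements are
integral. This follows from Burnside's theorem in the absolutely irreducible
case, and in general from \cite[Lemma 3.7]{DYK}.

\neu{2.5}{Theorem.} (Corlette \cite{Cor}, Gromov--Schoen \cite{GS}; see
\cite[\S\S6, 10]{BBT}, in particular Proposition 10.16)
{\em Let $K$ be $\CC$ or a finite extension of $\QQ_\ell$. A semisimple
$K$-local system on $X$ carries a continuous family of norms such that
$\log\|s\|$ is plurisubharmonic for every nonzero local section $s$.}

\section{The line bundle $\lambda(\Ecal)$}

\neu{3.1}{The setup.}
Let $C$ be a smooth curve, and let $q:C\times X\to C$ and $p:C\times X\to X$ be
the projections. A {\em family} on $X$ is a vector bundle $\Ecal$ on
$C\times X$, of rank $r$ say, such that $\Ecal_c=\Ecal|_{\{c\}\times X}$ is
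numerically flat for every $c\in C$. We put
$$\lambda=\lambda(\Ecal):=\det(Rp_*\Ecal)^{-1}.$$
This is multiplicative in exact sequences and commutes with pull back along
morphisms $X'\to X$. In $K(C)$ a vector bundle $G$ differs from the trivial
bundle of the same rank by a combination of points, and
$\det\Ecal_c\equiv\Ocal_X$. Hence
\begin{equation}\label{twist}
\lambda(\Ecal\otimes q^*G)\equiv\lambda(\Ecal)^{\rk G}.
\end{equation}
In particular, twisting by a line bundle from $C$ does not change the numerical
class. By the projection formula, a base change $C'\to C$ of degree $d$
multiplies this class by $d$.

\neu{3.2}{The degree on a curve.}
Let $Y\to X$ be a morphism from a smooth curve, and let $M_r(Y)$ be the moduli
space of semistable bundles of rank $r$ and degree zero on $Y$. By
Riemann--Roch, $\deg_Y\lambda=-\int_{C\times Y}{\rm ch}_2(\Ecal)$. The same
number is the degree of the theta line bundle on the classifying map
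$C\to M_r(Y)$, and the theta line bundle is ample \cite{DN}. So $\lambda$ is
nef, and the following conditions are equivalent
(cf.~\cite[Theorem 4.2]{Hei}):

\vspace{0.5em}
\begin{tabular}{rl}
(1) & $\deg_Y\lambda=0$;\\
(2) & the bundles $\Ecal_c|_Y$ are S-equivalent for all $c\in C$;\\
(3) & they are S-equivalent for infinitely many $c\in C$.
\end{tabular}

\neu{3.3}{The line bundles $\Lcal_r$.}
We recall the construction of \cite[\S3]{Hei}. Let $M_r$ be the moduli space of
numerically flat bundles of rank $r$ on $X$. Its points are the conjugacy
classes in $\Hom(\pi_1(X),\U(r))$. In the normalization of each irreducible
component $M_{r,i}$ of positive dimension, take a general complete intersection
curve of ample divisors. Take a family $\Ecal_{r,i}$ over this curve, or over a
finite cover of it, which induces the given map to $M_r$. Then
$$\Lcal_{r,i}=\lambda(\Ecal_{r,i}\otimes q^*G_{r,i}),\qquad
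\Lcal_r=\bigotimes_i\Lcal_{r,i},$$
where $G_{r,i}$ is a vector bundle of rank $2r$ on the curve whose choice will
not matter. By \cite[Theorem 4.3]{Hei}, $\Lcal_{r,i}$ has degree zero on a
smooth curve $Y$ if and only if $M_{r,i}\to M_r(Y)$ is constant.

\neu{3.4}{Lemma.}
{\em Let $\mathcal Q$ be a quotient sheaf of a family $\Ecal$. Suppose that
$\mathcal Q$ is flat over $C$ and that its fibers have the Hilbert polynomial
of a trivial bundle. Then $\mathcal Q$ and $\ker(\Ecal\to\mathcal Q)$ are
families.}

\proof
The Gieseker semistable sheaves with the reduced Hilbert polynomial of
$\Ocal_X$ form an abelian category. It contains $\Ecal_c$, whose
Jordan--H\"older factors are unitary flat. By the assumption on the Hilbert
polynomial it contains $\ker(\Ecal_c\to\mathcal Q_c)$, and hence
$\mathcal Q_c$. So both are iterated extensions of unitary flat bundles. A
sheaf which is flat over $C$ with locally free fibers is locally free.
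\qed

\vspace{0.5em}
We call a family {\em generically unitary} if $\Ecal_c$ is unitary flat for all
$c$ in a dense open subset $C^\circ\subset C$. We then write
$\rho_c:\pi_1(X)\to\U(r)$ for a monodromy representation of $\Ecal_c$.

\neu{3.5}{Lemma.}
{\em For each family $\Ecal$ there are a generically unitary family $\Ecal'$
and an integer $d>0$ with $\lambda(\Ecal')\equiv\lambda(\Ecal)^d$.}

\proof
If one member is stable, then so is the general one. Otherwise each $\Ecal_c$
has a numerically flat quotient of rank strictly between $0$ and $r$. So for
some $0<s<r$, the relative Quot scheme of quotients with the Hilbert polynomial
of $\Ocal_X^s$ surjects onto $C$. It acquires a section after a finite base
change, and Lemma 3.4 applies. By induction on the rank, a finite base change
makes $\Ecal$ an iterated extension of families with stable general member.
Let $\Ecal'$ be their direct sum.
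\qed

\neu{3.6}{Lemma.}
{\em Let $\Ecal$ be generically unitary. After a twist by a line bundle from
$C$, the Picard sheaf $V=p_*\Ecal$ is a vector bundle with
$\det V=\lambda^{-1}$, and all evaluation maps $V\to\Ecal_c$ are surjective.
For each finite set $\Delta\subset C^\circ$ with sufficiently many elements,
evaluation makes $V$ a subbundle of the unitary flat bundle
$U_\Delta=\bigoplus_{c\in\Delta}\Ecal_c$.}

\proof
Twist so that all $\Ecal_x=\Ecal|_{C\times\{x\}}$ are globally generated and
have vanishing $H^1$. Then $V$ is a vector bundle with fibers
$H^0(C,\Ecal_x)$, and $R^1p_*\Ecal=0$. A nonzero section of the globally
generated bundle $\Ecal_x$ has at most $\deg\Ecal_x$ zeros, and this degree is
independent of $x$.
\qed

\section{The top self-intersection of $\lambda(\Ecal)$}

\neu{4.1}{Subbundles of unitary flat bundles.}
Let $U$ be a unitary flat bundle on $X$ with monodromy $\rho$. Let $G$ be the
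Zariski closure of $\Gamma=\rho(\pi_1(X))$. It is a reductive group. A
subbundle $V\subset U$ gives a $\rho$-equivariant holomorphic map
$\psi:\tilde X\to\Gr$ from the universal cover to a Grassmannian. Its
differential is the second fundamental form
$T_X\to{\cal H}om(V,U/V)$, which is algebraic. Let $\nu$ be its generic rank
and $X_\psi\subset X$ the Zariski open set where the rank is $\nu$.

The pull back of the Fubini--Study form represents $-c_1(V)$. It is
semipositive with kernel $\ker d\psi$. So for a subvariety $W\subset X$ of
dimension $d$ we have
\begin{equation}\label{degenerate}
c_1(V)^d\cdot W=0\quad\Longleftrightarrow\quad
d\psi\mbox{ is injective on no tangent space of }W_{\rm reg}.
\end{equation}
Each point of $X_\psi$ has arbitrarily small neighborhoods $B$, identified with
open sets of $\tilde X$, on which $\psi$ is a submersion with connected fibers
onto a locally closed submanifold $\Sigma\subset\Gr$. We call these fibers
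{\em plaques}.

The next statement is of Ax--Schanuel type. For semisimple $G$ it can be
deduced from \cite[Theorem A]{BCFN}. We give a direct proof, in which unitarity
takes care of the center.

\neu{4.2}{Proposition.}
{\em If some plaque is Zariski dense in $X$, then there is a point
$v\in\psi(\tilde X)$ whose orbit $Gv$ has dimension $\nu$.}

\proof
Passing to a finite \'etale cover of $X$, we may assume that $G$ is connected.
Let $\Lambda=B\cap\psi^{-1}(v)$ be the dense plaque, and $\Sigma=\psi(B)$. For
$a$ in the Lie algebra $\gfr$ of $G$, let $a\cdot v'$ be the value at
$v'\in\Gr$ of the vector field defined by $a$. Put
$$\hfr=\{a\in\gfr\mid a\cdot\psi(y)\in\im d\psi_y
\mbox{ for all }y\in\tilde X\mbox{ over }X_\psi\}.$$
This subspace is stable under $\Gamma$, hence under $G$. So it is an ideal.

\step{Step 1: There is a point $x_1\in\Lambda$ with
$\hfr\cdot v=\im d\psi_{x_1}$.}
Consider the flat principal bundle $P=(\tilde X\times G)/\pi_1(X)$ and the map
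$\Psi:P\to\Gr$, $(y,g)\mapsto g^{-1}\psi(y)$. As $G$ is reductive, $P$ is cut
out in the frame bundle of $U$ by parallel tensors. By GAGA, the bundle $P$,
its connection and $\Psi$ are algebraic.

Let $P'$ be the set of $z\in P$ such that $\Psi$ maps the germ at $z$ of the
horizontal leaf into the germ $(\Sigma,v)$. It is defined by $\Psi(z)=v$ and
the equations $\xi_1\cdots\xi_k(h\circ\Psi)(z)=0$. Here $h$ runs through local
equations of $\Sigma$ at $v$, and the $\xi_i$ are local algebraic horizontal
vector fields. Each equation involves only a Taylor polynomial of $h$. Hence
$P'$ is Zariski closed.

In $P|_B=B\times G$, the set $P'$ contains $\Lambda\times\{1\}$. So it contains
the Zariski closure $P''$ of $\Lambda\times\{1\}$, which is irreducible and
dominates $X$. By density, there is $x_1\in\Lambda$ such that $P''\to X$ is
smooth at $(x_1,1)$. Given $\xi\in T_{x_1}X$, choose a holomorphic arc
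$(x(s),g(s))$ in $P''$ through $(x_1,1)$ with $x'(0)=\xi$, and set $a=g'(0)$.
From $\psi(x(s))=g(s)v$ we get $d\psi(\xi)=a\cdot v$.

It remains to see that $a\in\hfr$. Fix a small ball $B'$ around $x_1$. For
small $s$, the functions $y\mapsto h(g(s)^{-1}\psi(y))$ are defined on $B'$ and
vanish near $x(s)$. So they vanish on $B'$. Differentiating at $s=0$ gives
$a\cdot\psi(y)\in T_{\psi(y)}\Sigma=\im d\psi_y$ for $y\in B'$. The preimage of
$X_\psi$ in $\tilde X$ is connected, so $a\in\hfr$ by analytic continuation.

\step{Step 2: Let $I\subset G$ be the stabilizer of $v$. The subalgebra
$\kfr=\hfr+{\rm Lie}(I)$ contains $[\gfr,\gfr]$.}
The condition $\hfr\cdot\psi(y)=\im d\psi_y$ defines a Zariski open subset
$X^\circ\subset X_\psi$ containing $x_1$. Let $H\subset G$ be the connected
normal Lie subgroup, not necessarily closed, with Lie algebra $\hfr$. The
preimage of $X^\circ$ in $\tilde X$ is connected, and on it $\psi$ is tangent
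to the $H$-orbits. So it is mapped into $Hv$. This gives $\Gamma\subset HI$.

Since $\hfr$ is an ideal in a reductive Lie algebra, $[H,H]$ is a normal
algebraic subgroup and $H\subset[H,H]\,Z(G)$. The algebraic subgroup
$[H,H]\,Z(G)\,I$ contains $\Gamma$ and therefore equals $G$. Thus $\gfr$ is the
sum of $\kfr$ and its center, and $[\gfr,\gfr]=[\kfr,\kfr]\subset\kfr$.

\step{Step 3: $\kfr=\gfr$.}
Let $\chi_1,\ldots,\chi_m$ be a basis of the character group of the torus
$G/[G,G]I$. We regard $\chi_i$ as a function on $Gv=G/I$. Then
$s_i=\chi_i\circ\psi$ is a nowhere vanishing section over $X^\circ$ of the
unitary flat line bundle $L_i$ with monodromy $\chi_i\circ\rho$. It is
algebraic because $\Psi$ is. So it is a rational section of $L_i$ on $X$.

Suppose $\kfr\neq\gfr$. By step 2, a nontrivial complex linear combination
$\sum a_i\,d\chi_i$ vanishes on $\hfr$. Then $\sum a_i\,d\log s_i=0$, and taking
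residues gives $\sum a_i\,{\rm div}(s_i)=0$. Divisors which are linearly
dependent over $\CC$ are so over $\mathbb Z$. Hence $\bigotimes L_i^{n_i}$ is
holomorphically trivial for some integers $n_i$, not all zero. Its unitary
monodromy is then trivial. So the nontrivial character $\prod\chi_i^{n_i}$ is
trivial on the Zariski dense subgroup $\Gamma$, a contradiction.

We conclude that $\dim Gv=\dim\hfr\cdot v=\nu$.
\qed

\neu{4.3}{Theorem.}
{\em Let $\Ecal$ be a family on $X$, where $n\geq1$. If $c_1(\lambda)^n=0$,
then every dense Zariski open subset $O\subset X$ meets a curve on which
$\lambda$ has degree zero.}

\proof
We use induction on $n$, the case $n=1$ being clear. We may assume that we are
in the situation of Lemma 3.6. For each large $\Delta$ we apply 4.1 to
$V\subset U_\Delta$, and obtain a representation $\rho_\Delta$, a group
$G_\Delta$ and a map $\psi_\Delta$. By (\ref{degenerate}) the plaques have
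positive dimension. Choose one inside $O$, and let $W_\Delta$ be its Zariski
closure.

\step{Step 1: We may assume that $W_\Delta=X$ for all $\Delta$.}
On $X_{\psi_\Delta}$, the local algebraic vector fields in $\ker d\psi_\Delta$
are tangent to the plaque. So they preserve the ideal of $W_\Delta$. By
(\ref{degenerate}), the top self-intersection of $\lambda$ on $W_\Delta$ is
zero. If $W_\Delta\neq X$, we conclude by applying the induction hypothesis to
a resolution of $W_\Delta$ and a dense open subset of it which embeds into $O$.

\step{Step 2: The dimension of $G_\Delta$ is bounded.}
By Proposition 4.2, some point $v$ in the image of $\psi_\Delta$ has an orbit
of dimension at most $n$. The subspace $v\subset\bigoplus_{c\in\Delta}\CC^r$
surjects onto each summand, and $G_\Delta$ preserves the summands. So the
stabilizer of $v$ acts faithfully on $v$. Hence
$\dim G_\Delta\leq n+(\rk V)^2$.

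\step{Step 3: $\lambda$ is numerically trivial.}
Fix $\Delta$ with $\dim G_\Delta$ maximal. For $c\in C^\circ$ the surjection
$G_{\Delta\cup\{c\}}\to G_\Delta$ has finite kernel. For an invertible matrix,
the rank of the multiplicative group generated by its eigenvalues is the
dimension of the algebraic group generated by its semisimple part. This
dimension is preserved by homomorphisms with finite kernel. So for
$\gamma\in\pi_1(X)$, each eigenvalue of $\rho_c(\gamma)$ has a positive power
in the group generated by the eigenvalues of $\rho_\Delta(\gamma)$.

Therefore $c\mapsto\tr\rho_c(\gamma)$ takes only countably many values. The
traces of finitely many elements $\gamma$ determine a semisimple representation
of rank $r$ up to conjugation. Thus the $\Ecal_c$ with $c\in C^\circ$ fall into
countably many isomorphism classes, and one class occurs infinitely often. By
3.2, $\lambda$ has degree zero on every curve.
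\qed

\section{The restriction to curves of degree zero}

This section is taken up by the proof of the following result.

\neu{5.1}{Theorem.}
{\em Let $\Ecal$ be a family on $X$. Let $Z$ be a finite disjoint union of
smooth curves, and let $\iota:Z\to X$ be a finite morphism such that
$\iota^*\lambda$ has degree zero on each component. Then a positive power of
$\iota^*\lambda$ lies in $\iota^*\Pic^0(X)$.}

\neu{5.2}{Preparations.}
We may assume that $X$, $Z$ and $\iota$ are defined over $\Qbar$. Indeed, spread
out all the data over a smooth $\Qbar$-variety $T$. Semistability is open, Chern
classes are locally constant and $C$ is proper. So after shrinking $T$ all
fibers satisfy the hypotheses, and $\iota^*\lambda$ is a section of an abelian
scheme $\Pic^0(Z)/\iota^*\Pic^0(X)$ over $T$. By N\'eron's specialization
theorem (see \cite{Mas}), a section which is torsion at all points of
$T(\Qbar)$ is torsion.

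A numerically trivial line bundle has a power in $\Pic^0(X)$. So we may also
assume that $\Ecal$ is generically unitary, and we may twist it by line bundles
from $C$.

By 3.2, the bundles $\iota^*\Ecal_c$ with $c\in C^\circ$ are isomorphic to one
unitary flat bundle $F$. Write $F=F_1\oplus\cdots\oplus F_m$, where each $F_l$
is a stable bundle on one component of $Z$ and zero on the others. Let
$\Ecal_Z$ be the pull back of $\Ecal$ to $C\times Z$. By cohomology and base
change at a general point of $C$, there is, after a twist, a homomorphism
$$u:p^*F\to\Ecal_Z$$
which is an isomorphism over a dense open subset of $C$.

Filter $\Ecal_Z$ by the saturations of the images of
$p^*(F_1\oplus\cdots\oplus F_l)$. By Lemma 3.4 the graded pieces are families.
The general member of the $l$-th piece is $F_l$. By semicontinuity every member
receives a nonzero map from $F_l$, and by stability this map is an isomorphism.
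So the $l$-th piece is $N_l\boxtimes F_l$ for a line bundle $N_l$ on $C$, and
$u$ induces a nonzero section $s_l$ of $N_l$. We obtain
$$\iota^*\lambda^{-1}=\chi\otimes(\det F)^{1-g_C},\qquad\mbox{where }
\chi:=\bigotimes_l(\det F_l)^{\deg N_l}.$$
Since $\det F=\iota^*\det\Ecal_c$, it suffices to prove the assertion for the
unitary flat line bundle $\chi$.

\neu{5.3}{Deformations defined by derivations of $\CC$.}
Let $R_k=\CC[t]/(t^k)$. An {\em $R_k$-local system} is a local system $\VV$ of
free $R_k$-modules of finite rank, on $X$ or on any other smooth projective
scheme defined over $\Qbar$. Let $\partial$ be a derivation of the field $\CC$.
It vanishes on $\Qbar$. Setting $\partial t=0$ and $\epsilon^2=0$, we obtain a
homomorphism of $\Qbar$-algebras
$\phi=1+\epsilon\partial:R_k\to R_k[\epsilon]$. It produces a first order
deformation $\VV^\epsilon$ of $\VV$ by either of two rules.

\begin{itemize}
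\item[(B)] Extend the scalars of $\VV$ along $\phi$.
\item[(DR)] Regard $\VV$ as an algebraic vector bundle with relative flat
connection on $X_{\Qbar}\times_{\Qbar}\Spec R_k$. Pull it back along $\phi$ and
take the horizontal sections.
\end{itemize}

Each rule has a conjugate rule
$\VV\mapsto\overline{(\overline\VV)^\epsilon}$, where complex conjugation fixes
$t$ and $\epsilon$. All four rules are exact functors. They commute with tensor
operations, with the changes of rings $\CC\to R_{k+1}\to R_k$, and with pull
back along morphisms defined over $\Qbar$.

Fix one of the four rules, and let $D(\VV)\in H^1(X,\End_{R_k}\VV)$ be the class
of $\VV^\epsilon$. It has the following properties.

\begin{itemize}
\item[(D1)] $D$ commutes with the changes of rings and pull backs above.
\item[(D2)] For a morphism $w:\VV\to\WW$ we have
$D(\WW)\circ w=w\circ D(\VV)$, because $w$ lifts to
$\VV^\epsilon\to\WW^\epsilon$.
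\item[(D3)] If $\VV$ is filtered with free quotients $\VV_l$, then $D(\VV)$ is
represented by a cocycle which preserves the filtration and whose diagonal
blocks represent the $D(\VV_l)$.
\item[(D4)] $D(\det\VV)=\tr D(\VV)$, and $D$ is additive on tensor products of
local systems of rank one.
\end{itemize}

We write $D''(\VV)$ for the image of $D(\VV)$ in the coherent cohomology group
$H^1(X,\End_{R_k}\VV\otimes_\CC\Ocal_X)$. Unitary flat bundles are identified
with their local systems.

\neu{5.4}{Relative cohomology.}
For a vector bundle $A$ on $X$, let $H^i(X,Z;A)$ be the hypercohomology of the
complex $A\to\iota_*\iota^*A$ in degrees $0$ and $1$. In \v Cech or Dolbeault
terms, a class is given by a pair $(a,b)$, where $a$ is an $i$-cocycle on $X$
and $b$ is an $(i-1)$-cochain on $Z$ with $db=\iota^*a$. For $A=\End E$ there is
a pairing $H^1(X,Z;A)\times H^1(X,A)\to H^2(X,Z;\Ocal)$, given by
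$$\langle(a,b),e\rangle=(\tr(a\cup e),\ \tr(b\cup\iota^*e)).$$
Put $Q=H^1(Z,\Ocal)/\iota^*H^1(X,\Ocal)$. We have an exact sequence
$$0\to Q\to H^2(X,Z;\Ocal)\to H^2(X,\Ocal)\to0.$$
By Hodge theory, the Dolbeault classes $(\bar\eta,0)$ with
$\eta\in H^0(X,\Omega^2_X)$ form a complement to $Q$. Let
$\pr:H^2(X,Z;\Ocal)\to Q$ be the projection along this complement.

\neu{5.5}{Lemma.}
{\em Let $E$ be a unitary flat bundle on $X$. If $\beta\in H^1(X,Z;\End E)$, and
if $e\in H^1(X,\End E)$ satisfies $\iota^*e=0$, then
$\pr\langle\beta,e\rangle=0$. The same holds, after extension of scalars, for
the bundle $\Ecal_{K'}$ on $X_{K'}$, where $K'$ is any extension field of
$\CC(C)$.}

\proof
Represent $\beta$ by $(a,b)$ with $a$ harmonic, and represent $e$ by a harmonic
form. The harmonic $(0,1)$-forms with values in a unitary flat bundle are the
antiholomorphic ones. So the form $\iota^*e$ is harmonic and exact, hence zero.
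Thus $\langle\beta,e\rangle=(\tr(a\wedge e),0)$, and $\tr(a\wedge e)$ is an
antiholomorphic $2$-form. This proves the first claim.

Over a dense open subset of $C^\circ$, the cohomology groups in question form
vector bundles compatible with base change, and $\iota^*$ has constant rank. So
the claim passes from the closed points to the generic point, and from there to
$K'$ by flat base change.
\qed

\neu{5.6}{Proposition.}
{\em For each of the four rules, $D''(\chi)\in\iota^*H^1(X,\Ocal)$.}

\proof
Let $K=\CC(C)$ and $\Omega_K=\Omega^1_{K/\CC}$. Consider the class
$$\delta=u\circ D''(F)\circ u^{-1}\in H^1(Z_K,\End\Ecal_Z).$$

\step{Step 1: At every point $c\in C$, the class $\delta$ has a formal lift to
$X$ without poles.}
Let $R=\CC[[t]]$ be the completed local ring at $c$, and $K_c$ its field of
fractions. As a bundle on $X$, the truncation $\Ecal/t^k$ is an iterated
extension of copies of $\Ecal_c$. So it is numerically flat. We give it the
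connection of Theorem 2.2. Multiplication by $t$ is horizontal, so the
horizontal sections form an $R_k$-local system $\VV_k$, and
$\VV_{k+1}/t^k=\VV_k$.

By the same theorem, $u$ induces a morphism of local systems
$F\otimes R_k\to\iota^*\VV_k$, and the filtration of 5.2 induces a filtration
of $\iota^*\VV_k$ with quotients $F_l\otimes R_k$. By (D1) and the theorem on
formal functions, the classes $D''(\VV_k)$ define a class
$$e_c\in H^1(X_R,\End\Ecal).$$
By (D1) and (D2), $\iota^*e_c\circ u=u\circ D''(F)$. Hence $\iota^*e_c=\delta$
over $K_c$.

\step{Step 2: A rational differential $\theta$ on $C$.}
By step 1, $\delta$ lies in the image of the $K$-linear map $\iota^*$ after a
field extension. So there is a class $e\in H^1(X_K,\End\Ecal)$ with
$\iota^*e=\delta$.

Fix a finite affine open cover $(X_i)$ of $X$. On each $X_i\times\Spec K$ choose
a connection in the direction of $C$, that is, an $\Ocal_X$-linear map
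$\nabla_i:\Ecal\to\Ecal\otimes_K\Omega_K$ satisfying the Leibniz rule. On $Z_K$
we have the connection $\nabla^u=u\circ d\circ u^{-1}$ of the same kind. The
cochains
$$a_{ij}=\nabla_j-\nabla_i,\qquad b_i=\iota^*\nabla_i-\nabla^u$$
define a relative Kodaira--Spencer class
$\beta\in H^1(X_K,Z_K;\End\Ecal)\otimes_K\Omega_K$. It does not depend on the
$\nabla_i$. We set
$$\theta=\pr\langle\beta,e\rangle\in Q\otimes_\CC\Omega_K.$$

\step{Step 3: $\Res_c\theta=\sum_l\ord_c(s_l)\tr D''(F_l)$ in $Q$.}
Over $K_c$ we have $\iota^*(e-e_c)=0$. So Lemma 5.5 gives
$\theta=\pr\langle\beta,e_c\rangle$. Choose the $\nabla_i$ without poles at $c$,
and represent $e_c$ by a cocycle over $R$. The residue can be taken on the level
of \v Cech cochains. The first component $\tr(a\cup e_c)$ has no pole. Therefore
$\Res_c\theta$ is the class in $Q$ of $\Res\tr(b\cup\iota^*e_c)$.

This expression involves only the polar parts of the $b_i$. Since $a$ has no
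pole, they glue to a global section $b^-$ of
$\End\Ecal_Z\otimes(t^{-k}R/R)\,dt$, for $k$ large. Thus
$$\Res_c\theta=\Res\tr\bigl(b^-\cdot D''(\iota^*\VV_k)\bigr).$$
To compute $b^-$ locally on $Z$, we may replace $\iota^*\nabla_i$ by any
connection without pole. Take frames of the $F_l$, multiply them by generators
of the $N_l$ at $c$, and lift the result to a frame of $\Ecal_Z$. Then $u$ is a
block triangular matrix with diagonal blocks $s_l\cdot{\rm id}$, and $b^-$ is
the polar part of $du\cdot u^{-1}$. So $b^-$ preserves the filtration and acts
on the $l$-th quotient as the scalar $\ord_c(s_l)\,dt/t$. The formula now
follows from (D3).

\step{Step 4: Conclusion.}
The residues of $\theta$ add up to zero. Hence
$\sum_l\deg(N_l)\tr D''(F_l)=0$ in $Q$. By (D4), this sum is $D''(\chi)$.
\qed

\neu{5.7}{End of the proof of Theorem 5.1.}
Let $D$ belong to the rule (B) or (DR). The $(0,1)$-part of
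$D(\chi)\in H^1(Z,\CC)$ is $D''(\chi)$. Since $\bar\chi=\chi^{-1}$, the
conjugate rule assigns to $\chi$ the class $-\overline{D(\chi)}$. Proposition
5.6, applied to both rules, gives $D(\chi)\in\iota^*H^1(X,\CC)$.

Let $J$ be the product of the Jacobians of the components of $Z$, and let
$Z\to J$ be an Abel--Jacobi map defined over $\Qbar$. It induces an isomorphism
on $H_1$. So $\chi$ comes from a unitary rank one local system $\chi_J$ on $J$.
Let $A$ be the identity component of the kernel of $J\to\Alb(X)$. It is defined
over $\Qbar$. As $D(\chi_J)$ comes from $\Alb(X)$, we have $D(\chi_J|_A)=0$, for
both rules and every derivation $\partial$.

A complex number which is killed by all derivations is algebraic. The rule (B)
applies $\phi$ to the monodromy of $\chi_J|_A$, so this monodromy is algebraic.
The rule (DR) applies $\phi$ to the coordinates of $\chi_J|_A$ in the
$\Qbar$-scheme of rigidified line bundles with flat connection on $A$. So the
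line bundle with its connection is defined over $\Qbar$. By Theorem 2.3, a
positive power of $\chi_J$ is trivial on $A$. Finally, the kernel of
$\Pic^0(J)\to\Pic^0(A)$ is $\Pic^0(J/A)$. This is the image of $\Pic^0(X)$,
because $J/A\to\Alb(X)$ is finite.
\qed

\section{The generalized Albanese morphisms}

We state the two main theorems and prove them in 6.3--6.6.

\neu{6.1}{Theorem.}
{\em Let $X$ be a smooth projective variety and $r\geq1$. For all choices made
in 3.3, the line bundles $\Lcal_{r,i}$ and $\Lcal_r$ are semiample. Let
$$\alb_r:X\to\Alb_r(X):=\Proj\bigoplus_{m\geq0}H^0(X,\Lcal_r^m)$$
be the resulting fibration. For every morphism $\iota:Y\to X$ from a connected
reduced projective scheme, the following conditions are equivalent:

\vspace{0.5em}
\begin{tabular}{rp{11cm}}
(1) & $\alb_r(\iota(Y))$ is a point;\\
(2) & $\iota^*\Lcal_r$ is numerically trivial;\\
(3) & $\iota^*\Lcal_r$ is torsion;\\
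(4) & the map $\Hom(\pi_1(X),\U(r))\to\Hom(\pi_1(Y),\U(r))$ has finite image up
to conjugation.
\end{tabular}}

\neu{6.2}{Theorem.}
{\em Let $X$ be a normal projective variety, $C$ a smooth curve, and $\Ecal$ a
vector bundle on $C\times X$ such that every $\Ecal_c$ is numerically flat.
Then there are a fibration $f:X\to S$, an ample line bundle $A$ on $S$ and an
integer $m>0$ with
$$\lambda(\Ecal)^m\equiv f^*A.$$
Suppose in addition that $X$ is smooth and that the Albanese morphism contracts
every curve on which $\lambda(\Ecal)$ has degree zero. Then $\lambda(\Ecal)$ is
semiample.}

\vspace{0.5em}
The first lemma follows the usual method (cf.~\cite{Eys}) of detecting
nonconstant families of representations by unbounded $\ell$-adic points. Let
$N\subset\Hom(\pi_1(X),\GL_r(\CC))$ be Zariski closed. We call a connected
reduced projective scheme $Y$ over $X$ {\em $N$-constant} if, for every
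$\gamma\in\pi_1(Y)$, the function $\rho\mapsto\tr\rho(\gamma)$ is constant on
each irreducible component of $N$.

\neu{6.3}{Lemma.}
{\em There is a fibration $f_N$ of $X$ which contracts $Y$ if and only if $Y$
is $N$-constant.}

\proof
Suppose that $Y_0$ is not $N$-constant. Then the trace of some
$\gamma_0\in\pi_1(Y_0)$ is nonconstant on a component $N'$ of $N$. Pick
$\rho_1\in N'$. The matrix entries of $\rho_1(\pi_1(X))$ generate a finitely
generated ring. By Noether normalization, there are a prime $\ell$ and a field
isomorphism $j:\CC\to\Qbar_\ell$ which maps this ring into the valuation ring.

A nonconstant regular function on $N'$ omits only finitely many values. So
there is $\rho_2\in N'$ with $\tr\rho_2(\gamma_0)=\ell^{-k}$ for some $k>0$. The
representation $\tau=j\rho_2$ is defined over a finite extension of $\QQ_\ell$,
and it is unbounded on $\pi_1(Y_0)$. If $Y$ is $N$-constant, then on $\pi_1(Y)$
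it has the same characteristic polynomials as $j\rho_1$, so it is bounded there.
Thus the fibration $s_\tau$ of Theorem 2.4 contracts all $N$-constant $Y$, but
not $Y_0$.

Among all finite products $X\to S'$ of such maps $s_\tau$, choose one for which
the closed subset $X\times_{S'}X\subset X\times X$ is minimal. Every $s_\tau$ is
constant on its fibers. We take $f_N$ to be its Stein factorization.
\qed

\vspace{0.5em}
In the second lemma we control the loops that come from the singularities of a
fiber by harmonic maps, in the manner of Lasell and Ramachandran \cite{LR}.

\neu{6.4}{Lemma.}
{\em Let $f:X\to S$ be a fibration. Let $L$ be a line bundle on $X$ such that
$L^{-1}$ is a subbundle of a unitary flat bundle. If $L$ is torsion on every
smooth curve mapping to a fiber of $f$, then a positive power of $L$ is the
pull back of a line bundle on $S$.}

\proof
Let $\WW$ be the unitary local system. Let $X_s$ be a fiber with its reduced
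structure, and let $X_s'$ be the disjoint union of resolutions of its
components. A continuous map from an open subset of $X_s$ to a metric space is
locally constant as soon as its pull back to $X_s'$ is. Indeed, it then takes
only countably many values.

\step{Step 1: $L^{-1}|_{X_s}$ is spanned by a local subsystem
$\mathbb L\subset\WW|_{X_s}$, of finite order on $X_s'$.}
By (\ref{degenerate}), the map $\psi$ attached to $L^{-1}$ is locally constant
along all curves in $X_s'$. So it is locally constant on $X_s'$, and hence on
$X_s$. This gives $\mathbb L$. On a smooth curve in $X_s'$ it is unitary with a
torsion line bundle, so it has finite order there. By the Lefschetz theorem it
has finite order on $X_s'$.

\step{Step 2: $\mathbb L$ has finite order on $X_s$.}
Let $z\in\CC^*$ be a value of the monodromy of $\mathbb L$. Let $j$ be a field
isomorphism from $\CC$ to $\CC$ or to some $\Qbar_\ell$. The local system $j\WW$
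is semisimple. Together with $j\mathbb L$ it is defined over $\CC$ or over a
finite extension of $\QQ_\ell$. We give it a norm as in Theorem 2.5.

On a finite \'etale cover of $X_s'$, the local system $j\mathbb L$ has a global
generator. The logarithm of its norm is plurisubharmonic, hence locally
constant. So every local section of $j\mathbb L$ on $X_s$ has locally constant
norm, and $|j(z)|=1$. Since this holds for all automorphisms of $\CC$, the
number $z$ is algebraic. It has absolute value one at all places, so it is a
root of unity by Kronecker's theorem. As $\pi_1(X_s)$ is finitely generated,
$\mathbb L$ has finite order.

\step{Step 3: Descent.}
Let $\mathbb L^{\otimes m}$ be trivial. Orthogonal projection onto it is a
section of $(\WW^{\otimes m})^\vee$ over $X_s$. This section extends to an
analytic neighborhood of $X_s$. Restricting it to $L^{-m}$ gives a holomorphic
section of $L^m$ without zeros near $X_s$. Since $f$ is proper, $L^m$ is trivial
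over a neighborhood of $s$. By compactness of $S$, one $m$ works for all $s$.
Then $f_*L^m$ is a line bundle, and $f^*f_*L^m\cong L^m$.
\qed

\neu{6.5}{Proof of Theorem 6.2.}
We may assume that $X$ is smooth. Indeed, the fibration obtained on a resolution
contracts the fibers over $X$, so it factors through the normal variety $X$.
The first assertion depends only on the numerical class of $\lambda$ up to
positive multiples. For its proof we may therefore assume that we are in the
situation of Lemma 3.6.

\step{Step 1: The fibration.}
Let $N$ be an irreducible component of the Zariski closure of
$\{\rho_c\mid c\in C^\circ\}$ which contains $\rho_c$ for infinitely many $c$.
By 3.2, a smooth curve over $X$ is $N$-constant if and only if $\lambda$ has
degree zero on it. So $f=f_N:X\to S$ contracts exactly the curves of degree
zero.

\step{Step 2: There is $P\in\Pic^0(X)$ such that $L=\lambda\otimes P$ is torsion
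on all smooth curves contracted by $f$.}
For $Z\to X$ as in Theorem 5.1, possibly empty, let $B_Z$ be the identity
component of the kernel of $\Pic^0(X)\to\Pic^0(Z)$. Choose $Z$ with $\dim B_Z$
minimal. By Theorem 5.1 and the divisibility of $\Pic^0(X)$, there is $P$ such
that $\lambda\otimes P$ is torsion on $Z$.

Let $Y\to X$ be a nonconstant morphism from another smooth curve contracted by
$f$. There is likewise $P'$ such that $\lambda\otimes P'$ is torsion on
$Z\sqcup Y$. A positive power of $P'\otimes P^{-1}$ lies in $B_Z$, and
$B_Z=B_{Z\sqcup Y}$ by minimality. So $\lambda\otimes P$ is torsion on $Y$.

\step{Step 3: Descent to an ample line bundle.}
The line bundle $L^{-1}$ is a subbundle of the unitary flat bundle
$\bigwedge^{\rk V}U_\Delta\otimes P^{-1}$. By Lemma 6.4 we have $L^m=f^*A$ for
some $m>0$, and $A$ is nef.

Let $W\subset S$ be a subvariety of dimension $d>0$. Choose a smooth projective
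variety $X'$ of dimension $d$ with a morphism to $X$ whose image in $S$ is $W$.
Suppose that $c_1(A)^d\cdot W=0$. By Theorem 4.3, applied to $X'$, a curve of
degree zero meets the dense open set where $X'\to W$ is quasi-finite. This curve
is not contracted by $f$, which contradicts step 1. Hence $c_1(A)^d\cdot W>0$,
and $A$ is ample by the Nakai--Moishezon criterion.

\step{Step 4: The second assertion.}
We return to the original family. After passing to powers, the first assertion
gives $\lambda^m=f^*A\otimes P_0$ with $P_0\in\Pic^0(X)$. By assumption the
Albanese morphism is constant on the fibers of $f$, so it factors through $S$.
Hence $P_0=f^*P_1$ with $P_1$ numerically trivial. Thus $\lambda^m$ is the pull
back of the ample line bundle $A\otimes P_1$.
\qed

\neu{6.6}{Proof of Theorem 6.1.}
The connected group $\Pic^0(X)$ acts on $M_r$ by tensor product, so it preserves
each $M_{r,i}$. Suppose that $\Lcal_{r,i}$ has degree zero on a smooth curve
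$Y$. Then $M_{r,i}\to M_r(Y)$ is constant. Taking determinants, we see that
$P^r$ is trivial on $Y$ for all $P\in\Pic^0(X)$. So the Albanese morphism
contracts $Y$. By Theorem 6.2, applied to $\Ecal_{r,i}\otimes q^*G_{r,i}$, the
line bundle $\Lcal_{r,i}$ is semiample. Hence so is $\Lcal_r$, and (1), (2) and
(3) are equivalent.

Let $N$ be the Zariski closure of $\Hom(\pi_1(X),\U(r))$ in
$\Hom(\pi_1(X),\GL_r(\CC))$. Unitary representations are determined up to
conjugation by their traces, so (4) says that $Y$ is $N$-constant. For smooth
curves, (2) and (4) are equivalent by 3.3. Thus the fibrations $\alb_r$ and
$f_N$ contract the same curves, and they coincide. By Lemma 6.3, (1) and (4)
are equivalent for all $Y$.
\qed

\neu{6.7}{Corollary.}
{\em The dimension of $\Alb_r(X)$ equals both the Iitaka dimension and the
numerical dimension of $\Lcal_r$. The line bundle $\Lcal_r$ is ample if and only
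if it has positive degree on every curve. The natural maps
$\Alb_{r+1}(X)\to\Alb_r(X)$ are morphisms, and so is the map
$\Alb_r(X)\to\Alb_r(X')$ induced by a morphism $X\to X'$ of smooth projective
varieties.}

\proof
The first two statements hold for all semiample line bundles. Condition (4) in
rank $r+1$ implies condition (4) in rank $r$, by adding a trivial summand.
Condition (4) for $Y\to X$ implies it for $Y\to X'$. So in both cases the second
fibration is constant on the fibers of the first, and factors through it.
\qed

\section{Three examples}

\neu{7.1}{Theta functions do not suffice.}
Let $X$ be a smooth curve of positive genus, and $L$ a line bundle of degree one
on $X$. Every nonsplit extension of $L$ by $L^{-1}$ is semistable. So a pencil
in $H^1(X,L^{-2})$ defines a family over $C=\mathbb P^1$,
$$0\to\Ocal(1)\boxtimes L^{-1}\to\Ecal\to\Ocal\boxtimes L\to0,$$
with $\lambda(\Ecal)=L$. For every $x\in X$ the restriction of $\Ecal$ to
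$C\times\{x\}$ is the unstable bundle $\Ocal(1)\oplus\Ocal$. Hence all theta
sections on $X$ defined by vector bundles on $C$ vanish identically. Theorem 6.2
therefore cannot be obtained just by mapping $X$ to a moduli space of bundles on
$C$, as one does in rank one.

\neu{7.2}{Numerical equivalence is needed in Theorem 6.2.}
Let $P\in\Pic^0(X)$ have infinite order, let $c_0\in C$, and put
$$\Ecal=(\Ocal(c_0)\boxtimes P)\oplus(\Ocal(-c_0)\boxtimes P^{-1}).$$
This is a family with trivial determinant. We have
$\lambda(\Ecal\otimes q^*G)=P^{-2\rk G}$ for every vector bundle $G\neq0$ on
$C$. No positive power of this line bundle has a nonzero section.

\neu{7.3}{Every member has to be numerically flat.}
Mumford's example \cite[I.10.6]{Har} provides a stable bundle $U$ of rank two
and degree zero on a curve with the following property. On the ruled surface
$X=\mathbb P(U)$, the line bundle $L=\Ocal(1)$ has positive degree on all curves
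and $c_1(L)^2=0$. So $L$ is not numerically semiample.

Let $U_X$ be the pull back of $U$ to $X$, and let $c_0\in C$. The kernel $\Ecal$
of the surjection $p^*U_X\to L|_{\{c_0\}\times X}$ is a vector bundle on
$C\times X$. For $c\neq c_0$ its member $\Ecal_c=U_X$ is unitary flat. But
$\det(Rp_*\Ecal)^{-1}\equiv L$. Thus Theorem 6.2 fails if its hypothesis is
dropped at a single point of $C$.

\end{document}
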